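\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\opmod}{mod}
\DeclareMathOperator{\rep}{rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm-simples}{Theorem on Simple $\D$-modules}
\newtheorem*{thm-category}{Theorem on the Category of Equivariant $\D$-modules}
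\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant $\D$-modules on binary cubics]{Equivariant $\D$-modules on binary cubics:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short determination of the category of $\GL_2$-equivariant coherent $\D$-modules on $\Sym^3\C^2$, together with its $14$ simple objects and their Fourier transforms. The argument uses no character formulas. It rests on the fact that the projective objects of this category are injective. This fact also shows that the presentation stated by L\H{o}rincz, Raicu and Weyman is false as it stands: their quiver is correct, but four of its $2$-cycles are equal and non-zero, rather than zero. We prove the corrected theorem, and show that the original presentation accounts for all the indecomposable objects except one.
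\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a complex vector space $W$ of dimension two. The group $\GL=\GL(W)$ acts on the space $X=\Sym^3W$ of binary cubics, and its orbits, indexed by dimension, are:
\begin{itemize}
\item $O_0$, the origin;
\item $O_2$, the cubics with a triple root;
\item $O_3$, the cubics with one double root and one simple root;
\item $O_4$, the cubics with three distinct roots.
\end{itemize}
We write $S=\C[X]$, and $\Delta\in S$ for the discriminant, whose zero set is $\ol{O_3}$. Let $\D$ be the Weyl algebra of $X$, and let $\cC=\opmod_{\GL}(\D)$ be the category of equivariant coherent $\D$-modules. L\H{o}rincz, Raicu and Weyman describe $\cC$ in two theorems \cite{LRW}, and our goal is to derive this description by a much shorter argument. The first theorem holds as they state it. \emph{The second, which is their main theorem, is false as stated}, and we prove a corrected form of it.

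For the first theorem, put $F_i=S_\Delta\cdot\Delta^{i/6}$, and write $\F$ for the Fourier transform and $\DD$ for holonomic duality.

\begin{thm-simples}
The simple objects of $\cC$ are the following $14$ modules.
\begin{itemize}
\item Full support, rank one: $G_i=\D\cdot\Delta^{i/6}\subseteq F_i$ for $-1\le i\le4$. Here $G_0=S$, and $G_i=F_i$ for $i=2,3,4$.
\item Full support, rank two: $Q_0=\F(D_0)$, and $Q_j=(Q_0)_\Delta\cdot\Delta^{j/3}$ for $j=1,2$.
\item Support $\ol{O_3}$: the kernel $P$ of a surjection $S_\Delta/S\to E$.
\item Support $\ol{O_2}$: $D_0=H^2_{\ol{O_2}}(S)$, $D_1=F_1/G_1$ and $D_2=F_{-1}/G_{-1}$.
\item Support $O_0$: $E=H^4_{O_0}(S)$.
\end{itemize}
The functors $\F$ and $\DD$ make the following exchanges, and fix the remaining simples:
\begin{align*}
\F:&\quad S\leftrightarrow E,\ \ Q_0\leftrightarrow D_0,\ \ G_{-1}\leftrightarrow D_1,\ \ G_1\leftrightarrow D_2,\ \ G_2\leftrightarrow G_4,\ \ Q_1\leftrightarrow Q_2;\\
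\DD:&\quad G_1\leftrightarrow G_{-1},\ \ D_1\leftrightarrow D_2,\ \ G_2\leftrightarrow G_4,\ \ Q_1\leftrightarrow Q_2.
\end{align*}
\end{thm-simples}

In the second theorem, the vertex attached to a simple module carries the same name in lower case. Paths are read from left to right, and the subscripts of $\alpha$ and $\beta$ are taken modulo $4$.

\begin{thm-category}
The category $\cC$ is equivalent to the category $\rep(\Q,\I)$ of finite-dimensional representations of the quiver $\Q$
\[\xymatrix@=2pc@L=0.2pc{
s \ar@<0.5ex>[dr]^{\alpha_1} & & d_0 \ar@<0.5ex>[dl]^{\alpha_2} & & & g_{1} \ar@<0.5ex>[rr]^{\gamma_1} & & d_1 \ar@<0.5ex>[ll]^{\delta_1} & \\
 & p \ar@<0.5ex>[ul]^{\beta_1} \ar@<0.5ex>[ur]^{\beta_2}\ar@<0.5ex>[dl]^{\beta_4} \ar@<0.5ex>[dr]^{\beta_3} & & & q_1 & q_2 & g_2 & g_3 & g_4 \\
q_0 \ar@<0.5ex>[ur]^{\alpha_4} & & e \ar@<0.5ex>[ul]^{\alpha_3} & & & g_{-1} \ar@<0.5ex>[rr]^{\gamma_{-1}} & & d_2 \ar@<0.5ex>[ll]^{\delta_{-1}} &
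}\]
subject to the relations $\I$ given by
\begin{gather}
\alpha_i\beta_j=0\quad(j\neq i+2),\qquad \gamma_i\delta_i=\delta_i\gamma_i=0\quad(i=\pm1),\label{eq:R1}\\
\beta_1\alpha_1=\beta_2\alpha_2=\beta_3\alpha_3=\beta_4\alpha_4.\label{eq:R2}
\end{gather}
\end{thm-category}

The statement in \cite[Theorem~4.2]{LRW} has the same quiver and the same relations \eqref{eq:R1}, but in place of \eqref{eq:R2} it has $\beta_i\alpha_i=0$ for all $i$.\footnote{All references to \cite{LRW} are to the arXiv text. We are not aware of an earlier correction.} Call that set of relations $\I_0$. The gap in the proof is the step that obtains $\beta_1\alpha_1=0$ from $\alpha_1\beta_1=0$ by duality, and likewise for $\beta_4\alpha_4$. Since $\DD$ fixes $S$, it takes a cycle based at $s$ to another cycle based at $s$, and says nothing about cycles based at $p$. We show in Corollary~\ref{cor:false} that no equivalence $\cC\simeq\rep(\Q,\I_0)$ exists. The discrepancy is a single indecomposable object, the projective cover of $P$, so the category is still tame (Theorem~\ref{thm:indec}).

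The method of \cite{LRW} is to determine the $\GL$-characters of the simple modules, starting from the formulas of \cite{Rai}, and to find composition factors by comparing multiplicities of chosen weights. Related methods are used for other representations in \cite{Per,LWe}. We replace these calculations by one observation: since $\dim\GL=\dim X$, \emph{projective and injective objects of $\cC$ coincide}. If $L$ is simple with full support, the injective module $L_\Delta$ then has a unique simple quotient, and this quotient occurs in no other such localization. A pigeonhole argument now yields $13$ of the $14$ indecomposable projectives, and the last one is determined by having a simple socle. The only facts specific to cubics that enter are the stabilizers, the monodromy of the roots around $\Delta=0$, and the classical $b$-function of $\Delta$. The quiver theorem does not need the Fourier transform.

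Several ingredients are borrowed. From \cite{LRW} we take the enumeration of the simples by stabilizers, the use of localizations as injective hulls, and the use of degrees modulo $3$, $\SL$-invariants and the $b$-function to tell modules apart. We reprove these steps and assume none of the results of that paper. The projective modules $\D\otimes_{U\lie}V$ are studied by L\H{o}rincz and Walther \cite{LW}. Computing their duals with a Chevalley--Eilenberg complex is a known technique: see Narv\'aez Macarro \cite{NM} for free divisors, and G\"orlach and Sevenheck \cite{GS}, whose duality theorem covers the case $\dim V=1$. Projective--injective objects also play a role in the work of Bellamy, Nevins and Stafford on polar representations \cite{BNS}. A geometric computation of Fourier transforms of perverse sheaves on cubics appears in \cite{CFZ}.

Section~\ref{sec:prelim} collects standard facts and proves that projectives are injective. Section~\ref{sec:simples} treats the simple modules and their localizations. In Section~\ref{sec:category} we obtain the quiver, its relations and its indecomposable representations.

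\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant $\D$-modules}\label{subsec:Dmods}

Let $\lie$ be the Lie algebra of $\GL$, and let $\det=\bigwedge^2W^*$, so that $\C\Delta\simeq\det^6$. The objects of $\cC$ are the finitely generated $\D$-modules on which $\lie$, acting through vector fields, integrates to an algebraic action of $\GL$. They form a full subcategory of all $\D$-modules, closed under subquotients. We write $[M:L]$ for the multiplicity of a simple module $L$ in $M$. The following general facts can be found in \cite[\S\S1.6, 2.6, 11.6]{HTT} and \cite[\S2]{LW}.

\begin{enumerate}
\item[(a)] The objects of $\cC$ are regular holonomic, so lengths and dimensions of $\Hom$ spaces are finite. The simple objects are the minimal extensions of the irreducible equivariant local systems on the orbits. The equivariant coherent $\D$-modules on an orbit with stabilizer $K$ form a semisimple category, equivalent to that of finite-dimensional representations of $K/K^0$.
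\item[(b)] The dual $\DD(M)$ is $\Ext^4_\D(M,\D)$, made into a left module by the anti-automorphism $x_i\mapsto x_i$, $\partial_i\mapsto-\partial_i$. The functor $\DD$ is an involutive anti-equivalence of $\cC$. On simples it replaces the local system by its dual.
\item[(c)] For a finite-dimensional $\GL$-representation $V$, the module $\cP(V)=\D\otimes_{U\lie}V$ lies in $\cC$, and $\Hom(\cP(V),M)=\Hom_{\GL}(V,M)$. Hence $\cP(V)$ is projective, every $M\in\cC$ is a quotient of some $\cP(V)$, and the isotypic components of $M$ are finite-dimensional.
\end{enumerate}
In particular, every simple $L$ has a projective cover, which we denote by $\Pi(L)$. The next lemma is standard.

\begin{lemma}\label{lem:standard}
Let $L\in\cC$ be simple. Then $\Ext^1_\cC(L,L)=0$. If $L$ has full support, then $L_\Delta$ is its injective hull, and $L_\Delta/L$ is supported on $\ol{O_3}$.
\end{lemma}

\begin{proof}
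Let $\ol O$ be the support of $L$, let $Z=\ol O\setminus O$, and let $j$ be the inclusion of $X\setminus Z$ in $X$. If $M$ is an extension of $L$ by $L$, then $j^*M\simeq(j^*L)^{\oplus2}$ by (a) and Kashiwara's equivalence. No composition factor of $M$ is supported on $Z$. So $M$ embeds in $(j_*j^*L)^{\oplus2}$, and it maps to zero in $(j_*j^*L/L)^{\oplus2}$, which is supported on $Z$. Thus $M\simeq L^{\oplus2}$.

If $O=O_4$, then $L_\Delta=j_*j^*L$ and $\Hom(M,L_\Delta)=\Hom(j^*M,j^*L)$ for all $M\in\cC$. By (a), this functor of $M$ is exact, and $L$ is the only simple on which it is non-zero, with value $\C$. So $L_\Delta$ is injective with socle $L$.
\end{proof}

\subsection{Projective objects are injective}

\begin{theorem}\label{thm:frob}
We have $\DD(\cP(V))\simeq\cP(V^*\otimes\det^{-6})$. Consequently, an object of $\cC$ is projective if and only if it is injective.
\end{theorem}

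\begin{proof}
Apply $\D\otimes_{U\lie}-$ to the Chevalley--Eilenberg resolution of $V$. This gives a complex of free $\D$-modules $\D\otimes\bigwedge^k\lie\otimes V$, $0\le k\le4$, with $H_0=\cP(V)$. Filter it by the order of differential operators, shifted by $k$ in the $k$-th term. The associated graded complex is the Koszul complex on the symbols of a basis of $\lie$, tensored with $V$. The common zero set of these four symbols is the union of the conormal bundles to the orbits. There are finitely many orbits, so this set has codimension four in $T^*X$, and the symbols form a regular sequence. Our complex is therefore a free resolution of $\cP(V)$.

Top Lie algebra cohomology is the space of coinvariants, because $\lie$ acts trivially on $\bigwedge^4\lie$. Hence
\[\Ext^4_\D(\cP(V),\D)=H^4(\lie,V^*\otimes\D)=V^*\otimes_{U\lie}\D.\]
The anti-automorphism in (b) sends a vector field $\xi$ to $-\xi-\operatorname{div}\xi$. For $\xi\in\lie$, the divergence is the scalar by which $\xi$ acts on $\bigwedge^4X^*=\det^6$. The corresponding left module is thus $\cP(V^*\otimes\det^{-6})$.

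It follows that every $\cP(V)$ is the dual of a projective, and so is injective. Every projective is a summand of some $\cP(V)$, and the converse follows by duality.
\end{proof}

\begin{corollary}\label{cor:top}
If $L$ is simple with full support, then $L_\Delta$ has a unique simple quotient $\tau(L)$, and $L_\Delta=\Pi(\tau(L))$. Either $L_\Delta=L$, or $\tau(L)$ is supported on $\ol{O_3}$. If $L'$ is also simple with full support, then
\begin{equation}\label{eq:orth}
[L'_\Delta:\tau(L)]=\begin{cases}1&\text{if }L'\simeq L,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\tau$ is injective.
\end{corollary}

\begin{proof}
The module $L_\Delta$ is an indecomposable injective, hence an indecomposable projective. If $L_\Delta\ne L$, then its simple quotient is a quotient of $L_\Delta/L$. Finally,
\[[L'_\Delta:\tau(L)]=\dim\Hom(L_\Delta,L'_\Delta)=[L_\Delta:L'],\]
since $L_\Delta$ is the projective cover of $\tau(L)$ and $L'_\Delta$ is the injective hull of $L'$.
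\end{proof}

\subsection{The $b$-function and the Fourier transform}\label{subsec:Fourier}

Let $\Delta^*\in\D$ be the discriminant of the dual space of cubics, viewed as an operator with constant coefficients. It spans a copy of $\det^{-6}$. With a suitable normalization it satisfies the classical identity (see \cite{Shi} and \cite[\S9]{SKKO})
\begin{equation}\label{eq:b}
\Delta^*\cdot\Delta^{z+1}=b(z)\,\Delta^z,\qquad b(z)=(z+1)^2\left(z+\tfrac56\right)\left(z+\tfrac76\right).
\end{equation}

The Fourier transform $\F$ twists a module by the automorphism $x_i\mapsto-\partial_i$, $\partial_i\mapsto x_i$, in coordinates on $X$ for which transposition in $\GL$ agrees with transposition in $\GL(X)$. It is a self-equivalence of $\cC$, of order two on isomorphism classes \cite[\S4.3]{LW}. It sends $S$ to the simple module supported at the origin, and it replaces each irreducible $\GL$-constituent $V$ by $V^*\otimes\det^{-6}$. Up to a non-zero scalar, $\Delta$ acts on $\F(M)$ as $\Delta^*$ acts on $M$.

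\subsection{Quivers}\label{subsec:quivers}

By (a) and (c), $\cC$ is the category of finite-dimensional right modules over a basic finite-dimensional algebra $A$. We use Gabriel's description of such an algebra \cite[Chapters~II, III]{ASS}. It is a quotient of the path algebra of the quiver with one vertex $m$ for each simple $M$, and with $\dim\Ext^1_\cC(M,N)$ arrows from $m$ to $n$. The kernel lies in the span of the paths of length at least two. If $\varepsilon_m$ is the trivial path at $m$, then $\Pi(M)=\varepsilon_mA$. The $k$-th power of the radical of this module is spanned by the paths from $m$ of length at least $k$, and its socle consists of the elements killed by every arrow.

\section{The simple equivariant $\D$-modules}\label{sec:simples}

\subsection{Classification}\label{subsec:class}

The scalar subgroup $\mu_3\subset\GL$ acts trivially on $X$, so it acts $\D$-linearly on every object of $\cC$. We say that $M$ has \emph{class} $k\in\mathbb{Z}/3$ if each $\omega\in\mu_3$ acts on it by $\omega^k$. Every indecomposable has a class, which it shares with its composition factors. The module $F_i$ has class $i$.

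Choose a basis $w_0,w_1$ of $W$. The stabilizers of $0$ and of $w_0^2w_1$ are $\GL$ and $\{\diag(a,a^{-2})\}$. Both are connected, so each gives one simple module, of class $0$. We call these $E$ and $P$. The stabilizer of $w_0^3$ is the product of $\mu_3$ and a connected group. It gives one simple $D_k$ of each class $k=0,1,2$.

The stabilizer of $w_0^3+w_1^3$ consists of the monomial matrices with non-zero entries in $\mu_3$. It is isomorphic to $\mu_3\times\mathfrak{S}_3$, where $\mathfrak S_3$ permutes the three roots. It has six characters, namely the powers of $\det$, and three irreducible representations of dimension two. The characters give simples $G_i\subseteq F_i=(G_i)_\Delta$ for $-1\le i\le4$, with $G_0=S$. The functions on the three roots with sum zero give a simple $Q_0$ of rank two. Twisting by $\det^{2j}$ gives $Q_j$ for $j=1,2$, with $(Q_j)_\Delta=(Q_0)_\Delta\cdot\Delta^{j/3}$.

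We take these as the definitions of the $14$ simples, and recover the descriptions of the introduction below. In summary:
\[\begin{array}{c|c|c|c|c}
\text{class}&O_4&O_3&O_2&O_0\\ \hline
0&S,\ G_3,\ Q_0&P&D_0&E\\
1&G_1,\ G_4,\ Q_2&&D_1&\\
2&G_{-1},\ G_2,\ Q_1&&D_2&
\end{array}\]
Dualizing the local systems shows that $\DD$ permutes the simples as stated in the introduction.

\subsection{Localizations}

We need three elementary facts.

\begin{lemma}\label{lem:facts}\leavevmode
\begin{enumerate}
\item $[S_\Delta:P]=[(Q_0)_\Delta:P]=1$.
\item $G_i=\D\cdot\Delta^{i/6}$ for $-1\le i\le4$, and $G_i\ne F_i$ for $i=\pm1$.
\item The modules $E$ and $G_i$ have non-zero $\SL$-invariants, and the modules $(Q_j)_\Delta$ have none.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a point of $O_3$, the function $t=\Delta$ is a local analytic coordinate. A small loop around $t=0$ transposes two roots, so it acts on the local system of $Q_0$ with eigenvalues $1$ and $-1$. By regularity, $S_\Delta$ and $(Q_0)_\Delta$ are locally isomorphic to $\cO[t^{-1}]$ and $\cO[t^{-1}]\oplus\cO[t^{-1}]t^{1/2}$. The minimal extensions are $\cO$ and $\cO\oplus\cO[t^{-1}]t^{1/2}$. In both cases the quotient is $\cO[t^{-1}]/\cO$, which is the local form of $P$.

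(2) Since $F_i/G_i$ is $\Delta$-torsion, $G_i$ contains $\Delta^{i/6+k}$ for $k\gg0$. We have $b(z)\neq0$ for $z\ge-1/6$, so repeated use of \eqref{eq:b} shows that $G_i$ contains $\Delta^{i/6}$. Being simple, it is generated by this element. Now let $i=\pm1$. The elements of $F_i$ killed by a power of $\Delta^*$ form a $\D$-submodule, because $\operatorname{ad}\Delta^*$ is locally nilpotent on $\D$. By \eqref{eq:b}, this submodule contains $\Delta^{i/6}$ but not $\Delta^{i/6-1}$.

(3) The element $\Delta^{i/6}\in G_i$ and the delta function in $E$ are $\SL$-invariant. For $1\neq\omega\in\mu_3$, the matrix $\diag(\omega,\omega^{-1})\in\SL$ fixes $w_0^3+w_1^3$ and permutes its roots cyclically, so it fixes no non-zero vector in the fibre of $Q_j$. An $\SL$-invariant section therefore vanishes at this point. Since $\SL$ is normal in $\GL$, it vanishes at every point of $O_4$.
\end{proof}

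We write $(L_1,\dots,L_r)$ for a module with a unique composition series, whose factors are listed from top to socle.

\begin{theorem}\label{thm:loc}
We have
\[S_\Delta=(E,P,S),\quad(Q_0)_\Delta=(D_0,P,Q_0),\quad F_1=(D_1,G_1),\quad F_{-1}=(D_2,G_{-1}),\]
and $L_\Delta=L$ for $L=G_2,G_3,G_4,Q_1,Q_2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:facts}(1), $P$ occurs in two different localizations, so by \eqref{eq:orth} it is not a value of $\tau$. Hence $\tau$ maps the modules $L$ with $L_\Delta\ne L$ injectively into $\{E,D_0,D_1,D_2\}$. Lemma~\ref{lem:facts}(1),(2) provides four such modules, namely $S,Q_0,G_1,G_{-1}$, so there are no others.

Comparing classes gives $\tau(G_1)=D_1$ and $\tau(G_{-1})=D_2$. Lemma~\ref{lem:facts}(3) gives $\tau(Q_0)\ne E$, so $\tau(Q_0)=D_0$ and $\tau(S)=E$. Now \eqref{eq:orth} determines the multiplicities of $E,D_0,D_1,D_2$ in each localization, and $P$ has the wrong class to occur in $F_{\pm1}$. So the composition factors are as stated. Their order is forced, since each $L_\Delta$ has simple socle $L$ and simple top $\tau(L)$.
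\end{proof}

The nine modules in Theorem~\ref{thm:loc} and their duals are projective and injective. We obtain the projective cover of every simple other than $P$:
\begin{equation}\label{eq:covers}
\begin{gathered}
(E,P,S),\quad(S,P,E),\quad(D_0,P,Q_0),\quad(Q_0,P,D_0),\\
(D_1,G_1),\quad(G_1,D_1),\quad(D_2,G_{-1}),\quad(G_{-1},D_2),\\
G_2,\quad G_3,\quad G_4,\quad Q_1,\quad Q_2.
\end{gathered}
\end{equation}

\subsection{The Fourier transform}

This subsection is not needed for the quiver theorem.

\begin{proof}[Proof of the Theorem on Simple $\D$-modules]
Section~\ref{subsec:class}, Lemma~\ref{lem:facts}(2) and Theorem~\ref{thm:loc} give everything except the action of $\F$ and the two local cohomology formulas.

Since $\F(S)=E$, the functor $\F$ takes the injective hull $(E,P,S)$ of $S$ to the injective hull $(S,P,E)$ of $E$. Hence $\F(P)=P$.

Suppose next that $L$ and $\F(L)$ are both simple with full support. Then $\Delta$ and $\Delta^*$ act injectively on $L$. The operator $\Delta\Delta^*$ preserves the isotypic components of $L$, which are finite-dimensional, so it is bijective. Thus $\Delta$ is bijective on $L$, that is, $L_\Delta=L$. By Theorem~\ref{thm:loc}, it follows that none of $\F(Q_0)$, $\F(G_1)$, $\F(G_{-1})$ has full support. As $\F$ negates classes, they are $D_0$, $D_2$, $D_1$, in this order. The five remaining simples $G_2,G_3,G_4,Q_1,Q_2$ are distinguished by their class and by whether they have non-zero $\SL$-invariants. The functor $\F$ preserves the latter property, so it permutes them as stated.

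The formula for $E$ is standard. The module $H=H^2_{\ol{O_2}}(S)$ agrees with $D_0$ away from the origin, and $H^0_{O_0}(H)=H^2_{O_0}(S)=0$. So $H$ has socle $D_0$, and any other composition factor is $E$. It embeds in the injective hull $(Q_0,P,D_0)$ of $D_0$, and therefore $H=D_0$.
\end{proof}

\section{The category of equivariant $\D$-modules}\label{sec:category}

\subsection{The quiver and its relations}

\begin{proof}[Proof of the Theorem on the Category of Equivariant $\D$-modules]
Let $A$ be the algebra of Section~\ref{subsec:quivers}.

\emph{The arrows.} For $m\neq p$, the arrows leaving $m$ are read off from the second composition factor of $\Pi(M)$ in \eqref{eq:covers}. They are the $\alpha_i$, $\gamma_i$ and $\delta_i$. There is no loop at $p$, by Lemma~\ref{lem:standard}. Since $\Ext^1_\cC(P,N)=\Ext^1_\cC(\DD(N),P)$, the arrows leaving $p$ are the four $\beta_i$. So the quiver of $A$ is $\Q$.

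\emph{Paths that do not start at $p$.} By \eqref{eq:covers}, the relations \eqref{eq:R1} hold in $A$, the paths $\alpha_i\beta_{i+2}$ are non-zero, and every path of length three that does not start at $p$ is zero.

\emph{Paths that start at $p$.} By Theorem~\ref{thm:frob}, $\Pi(P)=\varepsilon_pA$ is an indecomposable injective, so its socle is simple. Each simple other than $P$ is already the socle of an injective module in \eqref{eq:covers}. The socle of $\varepsilon_pA$ is therefore $P$, which means that it is a line in $\varepsilon_pA\varepsilon_p$.

A path $\beta_i\alpha_i\beta_j$ is killed by every arrow, since $\alpha_i\beta_j\alpha_j=0$. It thus lies in the socle, and as it does not end at $p$, it is zero. Consequently each $\beta_i\alpha_i$ lies in the socle. The arrow $\beta_i$ does not, and it can be followed only by $\alpha_i$, so $\beta_i\alpha_i\neq0$. The four cycles $\beta_i\alpha_i$ are thus non-zero vectors on one line. After rescaling the $\beta_i$, which does not affect \eqref{eq:R1}, the relations \eqref{eq:R2} hold.

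\emph{There are no further relations.} We now have a surjection $\C\Q/\langle\I\rangle\to A$. In its source every path of length three vanishes, because
\[\alpha_i\beta_j\alpha_j=\alpha_i\beta_i\alpha_i=0,\qquad\beta_i\alpha_i\beta_j=\beta_j\alpha_j\beta_j=0.\]
So the source is spanned by the trivial paths, the arrows, and the five paths $\alpha_i\beta_{i+2}$ and $\beta_1\alpha_1$. In $A$, the trivial paths and the arrows are independent modulo the square of the radical. The last five paths lie in that square, are non-zero, and start at different vertices. The surjection is therefore an isomorphism.
\end{proof}

The failure of the original statement depends only on Theorem~\ref{thm:frob}.

\begin{corollary}\label{cor:false}
The categories $\cC$ and $\rep(\Q,\I_0)$ are not equivalent.
\end{corollary}

\begin{proof}
In $\rep(\Q,\I_0)$, the indecomposable projective at $p$ has basis $\varepsilon_p,\beta_1,\dots,\beta_4$. Its socle has length four, so it is not injective. In $\cC$, every projective is injective.
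\end{proof}

\begin{remark}
Here is a cross-check that is independent of Theorem~\ref{thm:frob}; it is not used in any proof. The variety $Y=\{([l],f)\in\mathbb{P}(W)\times X: l^2\mid f\}$ is a small resolution of $\ol{O_3}$, so $P$ corresponds to the direct image of $\C_Y[3]$. In the equivariant derived category, $\Hom(P,P[2])$ is then the equivariant Borel--Moore homology of $Y\times_XY$ in degree $4$ (compare \cite[\S8.6]{CG}). This fibre product is the disjoint union of the diagonal and a copy of $\GL/T$ lying over the origin, where $T$ is a maximal torus. The two pieces contribute $H^2_T(\mathrm{pt})$ and $H^0_T(\mathrm{pt})$, so the dimension is $2+1=3$. The group $\Ext^2_\cC(P,P)$ embeds in this space, and its dimension is the number of minimal relations from $p$ to $p$. The set $\I$ has three such relations, whereas $\I_0$ has four.
\end{remark}

\subsection{The indecomposables}

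The arrows $\alpha_i$ form a subquiver of $\Q$ of extended Dynkin type $\hat D_4$, and so do the arrows $\beta_i$. The indecomposable representations of these two quivers are given by the solution of the four subspace problem \cite{GP}. The next result corrects \cite[Theorem~4.4]{LRW} by adding $\Pi(P)$ to the list. Its proof is the usual splitting of projective--injective summands, followed by the usual argument for algebras with radical square zero \cite[\S X.2]{ARS}.

\begin{theorem}\label{thm:indec}
An indecomposable object of $\cC$ is simple, or projective, or a representation of one of the two subquivers $\hat D_4$, extended by zero. In particular, $\cC$ is of domestic tame type. Moreover, $\rep(\Q,\I_0)$ is equivalent to the full subcategory of $\cC$ formed by the modules with no direct summand isomorphic to $\Pi(P)$.
\end{theorem}

\begin{proof}
The socle of $\varepsilon_mA$ is spanned by a path $u_m$. If $u_m$ acts non-trivially on a representation $N$, then some map $\varepsilon_mA\to N$ is non-zero on the socle. This map is an embedding, and it splits because $\varepsilon_mA$ is injective. So $\Pi(M)$ is a summand of $N$ exactly when $u_m$ acts non-trivially. Taking $u_p=\beta_1\alpha_1$ proves the last assertion.

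Let $N$ be indecomposable and not projective, so that every $u_m$ acts on it by zero. If $N$ lives on a component of $\Q$ with two vertices, then both arrows act by zero and $N$ is simple. Otherwise $N$ lives on the component of $p$, and all paths of length two act by zero. Write $N_m=R_m\oplus T_m$, where $R_m$ is the sum of the images of the arrows into $m$. Each arrow kills $R_m$ at its source $m$, and has image in $R_n$ at its target $n$. Hence
\[N=\Bigl(R_p\oplus\bigoplus_{m\neq p}T_m\Bigr)\oplus\Bigl(T_p\oplus\bigoplus_{m\neq p}R_m\Bigr)\]
is a decomposition into subrepresentations. The $\beta_i$ vanish on the first summand, the $\alpha_i$ vanish on the second, and one of the two summands is zero.
\end{proof}

\begin{remark}
The missing module is explicit: $\Pi(P)\simeq\D\otimes_{U\lie}V$ for $V=\Sym^2W^*\otimes\det^{-4}$. Indeed, $\cP(V)$ is self-dual by Theorem~\ref{thm:frob}. On $O_4$ it is the local system with fibre $V$, so its composition factors with full support are $S$ and $Q_0$, once each. Every indecomposable projective has a composition factor with full support, so the only possible summands of $\cP(V)$ are $\Pi(P)$ and the four modules in the first row of \eqref{eq:covers}. Any one of those four would occur together with its dual, and this would make $S$ or $Q_0$ appear twice. Thus $\cP(V)=\Pi(P)$. It has length six, with radical layers $P$, $\ S\oplus D_0\oplus E\oplus Q_0$, $\ P$.
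\end{remark}

\end{document}
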